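\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{Anticodes in Hamming spaces:\\ sharp enumeration via intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a_q(n,d)$ be the number of $d$-anticodes in $\{0,\dots,q-1\}^n$, that is, of subsets with Hamming diameter at most $d$. The diametric theorems of Kleitman and of Ahlswede and Khachatrian give the largest size of an anticode, and Horlemann and Ravi recently found the asymptotics of $\log a_q(n,d)$. We determine $a_q(n,d)$ itself up to a factor $1+o(1)$, for every fixed $q\ge3$ and all $2\le d\le n-1$, and for $q=2$ and all $2\le d\le n-50\log_2n$. In these ranges almost every anticode lies inside a maximum one. This is false for $q=2$ and $d=n-2$.

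The main ingredient is a stability version of the diametric theorem that is uniform in the diameter. We prove it by turning an anticode into a $t$-intersecting family and then retracing the steps.
\end{abstract}

\section{Introduction}

Once the largest family with a given property is known, one may ask how many such families there are and what a typical one looks like. For the Erd\H{o}s--Ko--Rado theorem this is now well understood. Balogh, Das, Delcourt, Liu and Sharifzadeh \cite{BDDLS} showed that almost every intersecting family of $k$-subsets of $[n]$ lies in a star, provided that $n$ is not too small compared with $k$. The range was widened in \cite{FK,BGLW,Yang}, and Li \cite{Li} has treated the last cases $n=2k+1$ and $n=2k+2$.

We consider the same questions for sets of bounded diameter. Let $Q=\{0,\dots,q-1\}$ and equip $Q^n$ with the Hamming distance. A \emph{$d$-anticode} is a set of words with pairwise distances at most $d$. Equivalently, any two of its words agree in at least $t:=n-d$ coordinates. We write $a_q(n,d)$ for the number of $d$-anticodes and $m=m_q(n,d)$ for their maximum size.

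The value of $m$ was found by Kleitman \cite{Kle} for $q=2$, and by Ahlswede and Khachatrian \cite{AK98} for $q\ge3$ after work of Frankl and F\"uredi \cite{FF}. For an integer $0\le r\le d/2$, a set $S\subseteq[n]$ of size $t+2r$ and a word $c\in Q^S$, the \emph{cylinder} with base $S$, center $c$ and radius $r$ is the $d$-anticode
\[
K(S,c):=\{x\in Q^n: x_i\ne c_i\text{ for at most $r$ indices }i\in S\}.
\]
Assume that $t\ge1$, and that $t\ge2$ if $q=2$. Then the size $m$ is attained by the cylinders of radius
\[
\rho:=\min\Bigl\{\Bigl\lfloor\frac d2\Bigr\rfloor,\Bigl\lfloor\frac{t-1}{q-2}\Bigr\rfloor\Bigr\},
\]
where the second term is omitted for $q=2$. If $\rho\ge1$ and $(q-2)\rho=t-1$, the cylinders of radius $\rho-1$ also have size $m$, and we speak of a \emph{tie}. Put $R=\{\rho-1,\rho\}$ in a tie and $R=\{\rho\}$ otherwise. We call a cylinder \emph{optimal} if its radius belongs to $R$.

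\subsection{Counting anticodes}

Subsets of anticodes are anticodes, so $a_q(n,d)\ge2^m$. Horlemann and Ravi \cite{HR} proved that
\[
a_q(n,d)=2^{(1+o(1))m}
\]
for every fixed prime power $q$ and $4\le d\le n-1$, with the exception $a_2(n,n-1)=3^{2^{n-1}}$. They also computed $a_q(n,1)$ exactly and showed that $a_q(n,d)=2^{\Theta(n)}$ for $d=2,3$. These estimates leave open both the order of magnitude of $a_q(n,d)$ and the structure of a typical anticode. Our main result settles the two problems for every non-binary alphabet, and for all but logarithmically many diameters over the binary one.

\begin{theorem}\label{thm:count}
Fix $q\ge2$. Let $2\le d\le n-1$ if $q\ge3$, and let $2\le d\le n-50\log_2n$ if $q=2$. As $n\to\infty$, uniformly in $d$,
\[
a_q(n,d)=\bigl(1+o(1)\bigr)\cdot\kappa\cdot2^m,\qquad\text{where}\quad\kappa:=\sum_{r\in R}\binom n{t+2r}q^{t+2r}.
\]
Moreover, all but an $o(1)$ proportion of the $d$-anticodes lie in exactly one optimal cylinder.
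\end{theorem}

For $q=2$ the factor $\kappa$ equals $2^n$ when $d$ is even and $n2^{n-1}$ when $d$ is odd. For $t\le q-2$ the theorem says that almost every $t$-intersecting family of words is constant on some $t$ coordinates, and that there are $(1+o(1))\binom ntq^t2^{q^{n-t}}$ such families.

We do not determine $a_2(n,d)$ for $n-50\log_2n<d\le n-2$. Some restriction is needed there: in Section~\ref{sec:remark} we show that the formula is too small by an exponential factor when $d=n-2$.

\subsection{Stability of the diametric theorem}

Following the strategy of \cite{BDDLS}, we sum over inclusion-maximal anticodes. As observed in \cite{HR}, a Helly-type theorem of Alon, Jin and Sudakov \cite{AJS} bounds their number by $q^{n2^{d+1}}$. It therefore remains to understand the anticodes whose size is within about $n2^d$ of the maximum. In the binary cube, stability theorems were proved by Frankl \cite{Fra} for the diametric problem and by Keevash and Long \cite{KL} for the closely related vertex-isoperimetric problem. For $q\ge3$, Horlemann and Ravi point out that stability was known for fixed $t$, but that they knew of no result uniform in the diameter. We prove the following.

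\begin{theorem}\label{thm:stab}
Let $q$ and $d$ be as in Theorem~\ref{thm:count}, with $d\ge42$ and $n$ sufficiently large in terms of $q$. For every $d$-anticode $F\subseteq Q^n$ with $|F|\ge m-n^22^d$ there is an optimal cylinder $K$ such that
\[
|F\bigtriangleup K|\le3n\,(m-|F|).
\]
\end{theorem}

The proof compresses $F$ into a $t$-intersecting set family and shrinks its ground set one element at a time, using a quantitative form of the generating set method of Ahlswede and Khachatrian \cite{AK97}. We then undo all the steps. Each of them may multiply the distance to the nearest cylinder by a power of $n$, and a local expansion estimate removes this loss before the next step. The idea of reversing compressions with the help of a local estimate is due to Keevash and Long \cite{KL}. Ties need separate care, because an anticode can then pass from one radius to the other without gaining any words.

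\paragraph{Paper organization.} Section~\ref{sec:small} proves Theorem~\ref{thm:count} for $d\le41$. Section~\ref{sec:large} establishes the local estimate and derives the remaining cases from Theorem~\ref{thm:stab}, which is proved in Section~\ref{sec:stab}. Section~\ref{sec:remark} discusses the binary diameters closest to $n$.

\section{Proof of Theorem~\ref{thm:count} for small diameters}\label{sec:small}

We first fix notation for the whole paper. The alphabet size $q$ is fixed, $n$ is large in terms of $q$, and implicit constants depend only on $q$. ``Anticode'' means $d$-anticode. The \emph{support} of a word is the set of its non-zero coordinates, and the \emph{weight} $\wt$ is the size of the support. When an optimal cylinder $K=K(S,c)$ of radius $r$ is under discussion, we write
\[
N:=|S|=t+2r,\qquad f:=n-N=d-2r.
\]
Note that $(q-2)r\le t-1$, and that $f\le1$ when $q=2$.

A \emph{line in direction $i$} consists of $q$ words that agree outside coordinate $i$. If $i\notin S$, such a line is contained in $K$ or disjoint from it. If $i\in S$, it may also meet $K$ in a single word, whose $i$th symbol is then $c_i$. In that case we call it a \emph{boundary line}. The number of boundary lines in each direction $i\in S$ is
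\begin{equation}\label{eq:boundary}
\binom{N-1}r(q-1)^rq^f\ge\frac m{2r+2}\ge\frac m{2n},
\end{equation}
since $m=q^f\sum_{j\le r}\binom Nj(q-1)^j$ and $r<N/2$.

Let $K=K(S,c)$ and $K'=K(S',c')$ be optimal with $(S,c)\ne(S',c')$. After possibly exchanging them, there is $i\in S$ with $i\notin S'$ or $c_i'\ne c_i$. Then $K$ and $K'$ differ on every boundary line of $K$ in direction $i$, and so
\begin{equation}\label{eq:overlap}
|K\cap K'|\le m-\frac m{4\rho+4}.
\end{equation}
In particular there are exactly $\kappa$ optimal cylinders.

\begin{theorem}[{\cite[Theorem 1.2]{AJS}}]\label{thm:helly}
If $d<n$, then any intersection of Hamming balls of radius $d$ in $Q^n$ equals the intersection of at most $2^{d+1}$ of these balls.
\end{theorem}

A maximal anticode is the intersection of the balls of radius $d$ around its own words. Hence it is determined by a list of $2^{d+1}$ of its words; see \cite[Section 3]{HR}.

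For the rest of this section let $2\le d\le41$. Then $R=\{r\}$ with $r=\lfloor d/2\rfloor\ge1$, and
\[
m=(1+o(1))\,q^f\binom nr(q-1)^r=\Omega(n).
\]
In the next proof we use a pair at maximum distance to confine almost all words to one slice. This device is taken from Dong, Gao, Liu, Ouyang and Zhou \cite[Section 3.2]{DGLOZ}.

\begin{lemma}\label{lem:small}
If $2\le d\le41$, a maximal anticode $F$ that is not an optimal cylinder has $|F|\le(1-1/q+o(1))m$.
\end{lemma}

\begin{proof}
By maximality, $F$ has diameter exactly $d$ and lies in no optimal cylinder. We may assume that $F$ contains $0$ and a word $y$ with support $[d]$. Write $x\in F$ as $(u,v)$ with $u\in Q^d$. Since
\[
2d\ge\dist(x,0)+\dist(x,y)\ge d+2\wt(v),
\]
we have $\wt(v)\le r$, with equality for all but $O(n^{r-1})$ words of $F$.

Let $F_u=\{v:\wt(v)=r,\ (u,v)\in F\}$, and call $u$ \emph{rich} if $F_u$ contains $r+1$ words with pairwise disjoint supports. If $u$ is not rich, some set of at most $r^2$ coordinates meets every support in $F_u$, so $|F_u|=O(n^{r-1})$. If $u$ is rich and $(u',v')\in F$, one of the $r+1$ supports avoids that of $v'$, and therefore
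\begin{equation}\label{eq:rich}
\dist(u,u')+\wt(v')\le d-r.
\end{equation}

For $d=2r$, a rich $u$ would put $F$ inside a ball of radius $r$. So there is none, and $|F|=o(m)$.

For $d=2r+1$, inequality \eqref{eq:rich} shows that the rich words are pairwise at distance at most $1$. They thus lie on one line of $Q^d$, say in direction $i$. Suppose that all $q$ words of this line are rich. For each $(u',v')\in F$ we may apply \eqref{eq:rich} with $u_i\ne u_i'$, and this places $F$ in an optimal cylinder with base $[n]\setminus\{i\}$. Hence at most $q-1$ words are rich. As $|F_u|\le(1+o(1))m/q$ for every $u$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count} for $d\le41$]
In a list determining a maximal anticode, every word is within distance $d$ of the first. So there are at most $q^nn^{O(1)}$ maximal anticodes. By Lemma~\ref{lem:small}, at most $q^nn^{O(1)}2^{m-\Omega(n)}$ anticodes lie in no optimal cylinder. This is $o(\kappa2^m)$ because $\kappa\ge q^n$.

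An optimal cylinder meets only $n^{O(1)}$ others. By \eqref{eq:overlap}, just $o(2^m)$ of its $2^m$ subsets lie in another optimal cylinder. Both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:count} for large diameters}\label{sec:large}

In this section and the next, $d\ge42$ is in the range of Theorem~\ref{thm:count}, and $T:=n^82^d$. Two words \emph{conflict} if their distance exceeds $d$. Given an optimal cylinder $K$ and a set $A\subseteq Q^n\setminus K$, let $\Gamma(A)$ be the set of words of $K$ that conflict with some word of $A$. The local estimate announced in the introduction is as follows.

\begin{lemma}\label{lem:local}
We have $m\ge n^{10}2^d$. Moreover, if $K$ is an optimal cylinder and $A\subseteq Q^n\setminus K$ satisfies $|A|\le T$ and $|\Gamma(A)|\le T$, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\Gamma(A)|\ge(1+1/n)|A|$;
\item $\Gamma(A)=\Gamma(A')$ for some $A'\subseteq A$ with $|A'|\le|\Gamma(A)|/n^3$.
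\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count} for $d\ge42$, assuming Lemma~\ref{lem:local} and Theorem~\ref{thm:stab}]
There are at most $q^{n2^{d+1}}$ maximal anticodes. Those of size less than $m-n^22^d$ therefore have $o(2^m)$ subsets altogether.

Let $F$ be any other maximal anticode that is not an optimal cylinder, and take $K$ from Theorem~\ref{thm:stab}. The set $A=F\setminus K$ is non-empty by maximality, and $G=\Gamma(A)$ is contained in $K\setminus F$. Both have size at most $T$. Put $g=|G|$ and, as is usual in container arguments, consider the closure
\[
A^+:=\{y\in Q^n\setminus K:\Gamma(\{y\})\subseteq G\}.
\]
Part (i) gives $g>0$. Applying (i) to a subset of $A^+$ of size $\min\{|A^+|,g\}$, we get $(1+1/n)|A^+|\le g$. Thus $F$ lies in the set $(K\setminus G)\cup A^+$, which depends only on $K$ and $G$ and has size at most $m-g/(n+1)$.

By (ii) we have $g\ge n^3$, and for given $K$ and $g$ there are at most $(q^n)^{g/n^3}$ choices of $G$. So the number of anticodes contained in no optimal cylinder is at most
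\[
o(2^m)+\kappa2^m\sum_{g\ge n^3}q^{g/n^2}2^{-g/(n+1)}=o(\kappa2^m).
\]
Finally, $\kappa\le(2q)^n$ and $m\ge n^{10}$. By \eqref{eq:overlap}, at most $\kappa2^{m-m/(4n)}=o(2^m)$ subsets of an optimal cylinder lie in another one.
\end{proof}

We turn to Lemma~\ref{lem:local}, whose proof does not use Theorem~\ref{thm:stab}. In the binary case we need two classical results. The first is Harper's theorem, and the second is Lov\'asz's form of the Kruskal--Katona theorem.

\begin{theorem}[\cite{Har}]\label{thm:harper}
Order $\{0,1\}^n$ by weight, and lexicographically within each weight. Among all sets $X\subseteq\{0,1\}^n$ of a given size, the initial segment minimizes the number of words within distance $s$ of $X$, for every $s$.
\end{theorem}

\begin{theorem}[{\cite[Problem 13.31]{Lov}}]\label{thm:kk}
Let $r\le k$ be positive integers and let $x\ge k$ be real. If a family consists of $\binom xk$ sets of size $k$, then at least $\binom xr$ sets of size $r$ are contained in one of its members.
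\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may assume that $K=K(S,0)$ and $A\ne\varnothing$. We begin with two general estimates.

\begin{claim}\label{cl:single}
Every $y\notin K$ conflicts with at least $D:=\frac12\binom{t+r-1}r(q-1)^{d-r}$ words of $K$.
\end{claim}

\begin{poc}
Choose $J\subseteq S$ of size $r+1$ inside the support of $y$, and let $y'$ be the restriction of $y$ to $S\setminus J$. For $u\in Q^{S\setminus J}$ of weight $r$, obtain $u^*$ by exchanging the symbols $0$ and $y_i$ in every coordinate $i$. Then $\wt(u^*)=\dist(u,y')$ and $\dist(u^*,y')=r$. So one of $u,u^*$ has weight at most $r$ and distance at least $r$ from $y'$. This produces at least $\frac12\binom{t+r-1}r(q-1)^r$ distinct words. Extend each of them by zeros on $J$, and by symbols different from those of $y$ outside $S$. The resulting words lie in $K$, at distance at least $2r+1+f=d+1$ from $y$.
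\end{poc}

\begin{claim}\label{cl:sqrt}
Let $q\ge3$ and $V\subseteq Q^k$. At least $\sqrt{q^k|V|}$ words of $Q^k$ differ in every coordinate from some word of $V$.
\end{claim}

\begin{poc}
We use induction on $k$, the case $k=0$ being trivial. Split $V$ according to the last symbol, and suppose that the two largest parts belong to the symbols $0$ and $1$ and have sizes $s_0\ge s_1$. Use the first part for words ending in a non-zero symbol, and the second for words ending in $0$. This gives at least $q^{(k-1)/2}((q-1)\sqrt{s_0}+\sqrt{s_1})$ words. Since $(q-1)^2\ge q$,
\[
\bigl((q-1)\sqrt{s_0}+\sqrt{s_1}\bigr)^2\ge qs_0+(q^2-q)s_1\ge q|V|.\qedhere
\]
\end{poc}

The following four cases cover all parameters.

\smallskip\noindent\textbf{Case 1.} $d\le\sqrt n$.

Here $r=\lfloor d/2\rfloor\ge21$ and $\binom{t+r-1}r\ge(t/r)^r\ge n^{r/2}$. Hence $D/2^d\ge\frac14(\sqrt n/4)^r\ge n^{10}$. By Claim~\ref{cl:single}, we have $m\ge D\ge n^{10}2^d$, and no non-empty $A$ has $|\Gamma(A)|\le T$.

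\smallskip\noindent\textbf{Case 2.} $r\ge\sqrt n/4$, and either $q\ge3$ or $t>3r$.

If $q\ge3$, then $t-1\ge r$, so $D\ge\frac12\binom{2r}r2^{d-r}$. If $t>3r$, then $D\ge\frac12\binom{4r}r(q-1)^{d-r}$, which we use for $q=2$, where $2^d\le2\cdot4^r$. As $\binom{2r}r\ge4^r/(2r+1)$ and $\binom{4r}r\ge9^r/(4r+1)$, either way
\[
D/2^d\ge2^r/(16r+4)\ge n^{10}.
\]
We conclude as in Case 1.

\smallskip\noindent\textbf{Case 3.} $d>\sqrt n$ and $r<\sqrt n/4$.

Now $\rho\le r+1<\lfloor d/2\rfloor$. By the definition of $\rho$, this forces $q\ge3$ and $t=O(\sqrt n)$. Thus $N=O(\sqrt n)$ and $m\ge3^{n-N}\ge n^{10}2^d$.

Some $q^{-N}|A|$ or more words of $A$ have the same restriction $u$ to $S$. By the proof of Claim~\ref{cl:single}, there is $u'\in Q^S$ with $\wt(u')\le r$ and $\dist(u,u')\ge2r+1$. Counting the extensions of $u'$ by Claim~\ref{cl:sqrt}, we obtain
\[
|\Gamma(A)|\ge\sqrt{q^{n-2N}|A|}\ge n^3|A|,
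\]
because $|A|\le n^82^n$. This proves (i), and also (ii) with $A'=A$.

\smallskip\noindent\textbf{Case 4.} $q=2$ and $t\le3r$.

Since $t\ge50\log_2n$,
\begin{equation}\label{eq:layer}
m\ge\binom Nr=\binom{2r}r\prod_{i=1}^t\frac{2r+i}{r+i}\ge\frac{2^d}{2n}\Bigl(\frac54\Bigr)^t\ge n^{14}2^d.
\end{equation}
Two binary words conflict exactly when one is within distance $t-1$ of the antipode of the other.

For (i), suppose first that $f=0$, so that $n=N$ and $K$ is a ball. The words within distance $t-1$ of $K\cup A$ are those of weight at most $r+t-1$, together with the antipodes of $\Gamma(A)$, which have larger weight. By Theorem~\ref{thm:harper} and \eqref{eq:layer}, we may therefore assume that all words of $A$ have weight $r+1$. The complements of their supports are sets of size $k=r+t-1$, and $\Gamma(A)$ corresponds to the $r$-subsets of these sets. Write $|A|=\binom xk$ with $x\ge k$. As
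\[
\binom{N-2}k=\binom{N-2}{r-1}\ge\frac1{10}\binom Nr\ge T,
\]
we have $x\le N-2$. The ratio $\binom xr/\binom xk$ decreases in $x$, so Theorem~\ref{thm:kk} gives
\[
\frac{|\Gamma(A)|}{|A|}\ge\binom{N-2}r\Big/\binom{N-2}{r-1}=1+\frac{t-1}r\ge1+\frac1n.
\]
If $f=1$, split $A$ and $K$ according to the coordinate outside $S$, and apply this bound to each half of $A$ and the opposite half of $K$.

For (ii), let $A'=\{y_1,\dots,y_\ell\}\subseteq A$ be minimal with $\Gamma(A')=\Gamma(A)$, and let $z_i$ be the antipode of $y_i$. By minimality there are $x_1,\dots,x_\ell\in K$ with $\dist(x_i,z_i)\le t-1$ and $\dist(x_i,z_j)\ge t$ for $j\ne i$. Put $s=\lfloor t/16\rfloor$ and
\[
W_i:=\{w:\dist(w,x_i)=s,\ \dist(w,z_i)\le t-1-s\}.
\]
If $\dist(x_i,z_i)\ge t/2$, we obtain a word of $W_i$ from $x_i$ by flipping any $s$ coordinates in which $x_i$ and $z_i$ differ. Otherwise we may flip any $s$ coordinates at all. So $|W_i|\ge\binom{8s}s\ge8^s$. The sets $W_i$ are disjoint, since $\dist(w,z_j)\ge t-s$ for $w\in W_i$ and $j\ne i$.

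Let $W=\bigcup_iW_i$. Every word of $K$ within distance $s$ of $W$ belongs to $\Gamma(A)$; in particular $W\cap K\subseteq\Gamma(A)$. A word of $W\setminus K$ has weight $r+j$ on $S$ for some $1\le j\le s$, and deleting $j$ of these ones gives $\binom{r+j}j$ words of $\Gamma(A)$. For fixed $j$, each word of $\Gamma(A)$ is obtained at most $\binom{N-r}j\le4^j\binom{r+j}j$ times. Consequently
\[
\ell\,8^s\le|W|\le\sum_{j=0}^s4^j|\Gamma(A)|\le2\cdot4^s|\Gamma(A)|.
\]
Since $2^{s-1}\ge n^{50/16}/4\ge n^3$, part (ii) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

For an anticode $F$ put $\delta(F):=m-|F|\ge0$. Call $F$ \emph{tame} if $|F\bigtriangleup K|\le T$ for some optimal cylinder $K$. In that case $A=F\setminus K$ has $\Gamma(A)\subseteq K\setminus F$, so Lemma~\ref{lem:local}(i) gives $\delta(F)=|K\setminus F|-|A|\ge|A|/n$. Hence
\begin{equation}\label{eq:boot}
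|F\bigtriangleup K|=\delta(F)+2|A|\le3n\,\delta(F).
\end{equation}
It is thus enough to show that every anticode with $\delta(F)\le n^22^d$ is tame. We shall often use the following consequence of \eqref{eq:boundary} and the bound $m\ge n^{10}2^d$.
\begin{itemize}
\item[$(*)$] If $|F\bigtriangleup K(S,c)|\le T$ and $i\in S$, then some line in direction $i$ meets $F$ in exactly one word, and this word has $i$th symbol $c_i$.
\end{itemize}

\subsection{Anticodes versus intersecting families}

Let $Z(x)=\{i:x_i=0\}$. The \emph{lift} of a family $\cA$ on the ground set $[M]$, where $M\le n$, is
\[
L(\cA):=\{x\in Q^n:Z(x)\cap[M]\in\cA\}.
\]
We say that $\cA$ is \emph{$t$-intersecting} if $|P\cap P'|\ge t$ for all $P,P'\in\cA$, equal or not. The lift of such a family is an anticode.

We use two standard operations. For $a\ne0$, the \emph{compression} $C_{i,a}$ changes the $i$th symbol of each $x\in F$ with $x_i=a$ to $0$, unless the resulting word is already in $F$. It preserves size and takes anticodes to anticodes \cite{Kle,FF}. The \emph{shift} $\sigma_{ij}$ replaces $j$ by $i$ in each $P\in\cA$ with $j\in P$ and $i\notin P$, unless the resulting set is already in $\cA$. It takes $t$-intersecting up-sets to $t$-intersecting up-sets. The next lemma allows us to undo both operations.

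\begin{lemma}\label{lem:undo}
Let $F$ and $F'$ be anticodes with $\delta(F)\le n^42^d$, and suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F'=C_{i,a}(F)$;
\item $F=L(\cA)$ and $F'=L(\sigma_{ij}\cA)$ for a $t$-intersecting up-set $\cA$;
\item $|F'|\ge|F|$ and $|F\bigtriangleup F'|\le n^2\delta(F)$.
\end{enumerate}
If $F'$ is tame, then so is $F$.
\end{lemma}

Note that (c) holds whenever $F\subseteq F'$. None of the three moves increases $\delta$, so the lemma applies along any finite sequence of them. Its proof rests on the expansion of symmetric graphs.

\begin{theorem}[\cite{BS}]\label{thm:BS}
In a finite connected vertex-transitive graph of diameter at most $\Delta$, where $\Delta\ge1$, every set $X$ of at most half the vertices has at least $|X|/(2\Delta)$ neighbours outside $X$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:undo}]
By \eqref{eq:boot} there is an optimal cylinder $K=K(S,c)$ with $E:=|F'\bigtriangleup K|\le3n^52^d$. Under (c), the triangle inequality finishes the proof.

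For the other cases we define a graph $H_g$, where $g\in\{f-1,f\}$ is non-negative. Its vertices are the pairs $(u,v)\in Q^{N-1}\times Q^g$ with $\wt(u)=r$. Two pairs $(u,v)$ and $(u',v')$ are adjacent if $u,u'$ have disjoint supports and $v,v'$ differ in every coordinate. Adjacent vertices are at Hamming distance $2r+g$.

\begin{claim}\label{cl:colour}
Suppose that all but at most $E$ vertices of $H_g$ are coloured, with at most $q$ colours, so that adjacent coloured vertices have the same colour. Then one colour is used on all but at most $5qnE$ vertices.
\end{claim}

\begin{poc}
The graph is vertex-transitive, and we check that its diameter is at most $2r+3\le2n$. If $r\ge1$, then $t\ge2$ and $N-1\ge2r+1$. So two supports that differ by exchanging one element are disjoint from a common third support. It follows that any two supports are joined by a walk of any prescribed length at least $2r$, with consecutive supports disjoint. This is also true for $r=0$. The non-zero symbols of $u$ are unconstrained along a walk. In the second component, every length at least $2$ is available if $q\ge3$. If $q=2$, then $g\le1$, so one of the lengths $2r+2$ and $2r+3$ is available.

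Each colour class other than a largest one has at most half the vertices, and its outside neighbours are uncoloured. By Theorem~\ref{thm:BS} it has at most $4nE$ vertices.
\end{poc}

Assume (a). The sets $F$ and $F'$ have equally many words on each line in direction $i$. Call such a line \emph{good} if $F'$ and $K$ agree on it; all but at most $E$ lines are good. The sets $F$ and $K$ agree on every good line that is not a boundary line. If $i\notin S$, this gives $|F\bigtriangleup K|\le qE\le T$.

If $i\in S$, rename symbols so that $c=0$. The boundary lines are then the vertices of $H_f$. Colour each good one by the $i$th symbol of its unique word of $F$. Adjacent lines are at distance $d$ outside coordinate $i$, so their colours agree. Let $K'$ be obtained from $K$ by changing $c_i$ to the colour given by Claim~\ref{cl:colour}. Then $|F\bigtriangleup K'|=O(nE)$, which is at most $T$.

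Assume (b). As $F'$ is the lift of an up-set, it is closed under changing symbols to $0$, and $(*)$ forces $c=0$. Let $\tau$ exchange coordinates $i$ and $j$. The sets $F$ and $F'$ have equally many words in each orbit of $\tau$. Call an orbit good if $F'$ and $K$ agree on it. If $S$ contains both or neither of $i,j$, then $K$ is a union of orbits and $|F\bigtriangleup K|\le2E$.

Otherwise, the orbits split by $K$ consist of the words that have weight $r$ on $S\setminus\{i,j\}$ and exactly one zero among the coordinates $i,j$. Since $F$, $F'$ and $K$ are lifts, the value of the non-zero symbol in these two coordinates plays no role. Ignoring it identifies the split orbits with the vertices of $H_{f-1}$. Colour a good split orbit by $i$ or $j$, according to where its unique word of $F$ has the zero. Adjacent orbits of different colours would give two words of $F$ at distance $2r+(f-1)+2=d+1$. So Claim~\ref{cl:colour} applies. On good orbits that are not split, $F$ agrees with both $K$ and $\tau K$. Hence $F$ differs from $K$ or from $\tau K$ in $O(nE)$ words, and is tame.
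\end{proof}

Now let $F$ be an anticode with $\delta(F)\le n^22^d$. Compress it until it is closed under changing symbols to $0$. Given $x,y$ in the resulting anticode, change $x_i$ to $0$ wherever $x_i=y_i\ne0$. The new word is still in the anticode and agrees with $y$ precisely on $Z(x)\cap Z(y)$. So the sets $Z(x)$ form a $t$-intersecting family, whose lift contains the anticode. By Lemma~\ref{lem:undo}, we may assume from now on that $F=L(\cA)$ for a $t$-intersecting family $\cA\subseteq2^{[n]}$.

\subsection{Shrinking the ground set}

We shall move $\cA$ to a ground set of size $t+2r$. There we use one case of the weighted complete intersection theorem, namely that of bias $p=r/(t+2r-1)$.

\begin{theorem}[\cite{AK98,Fil}]\label{thm:weighted}
Let $t\ge2$, $r\ge1$, $N=t+2r$ and $w=(t+r-1)/r$. Every $t\text{-intersecting}$ family $\cA\subseteq2^{[N]}$ satisfies $\sum_{P\in\cA}w^{N-|P|}\le\sum_{j=0}^r\binom Njw^j$.
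\end{theorem}

Lifts are counted by the same sum with $q-1$ in place of $w$. When $q-1<w$, the gap between the two weights yields stability at once.

\begin{lemma}\label{lem:base}
Let $r\in R$ satisfy $r=0$ or $(q-2)r<t-1$, and let $K=K([t+2r],0)$. If $\cA\subseteq2^{[t+2r]}$ is $t$-intersecting and $F=L(\cA)$, then $|F\bigtriangleup K|\le2n\,\delta(F)$.
\end{lemma}

\begin{proof}
If $r=0$, then $F\subseteq K$. Let $r\ge1$, so that $t\ge2$ and $\theta:=(q-1)/w\le1-1/n$. Let $\alpha_j$ be the number of members of $\cA$ of size $N-j$, and put $\beta_j=\binom Nj-\alpha_j$. By Theorem~\ref{thm:weighted},
\[
\sum_{j>r}\alpha_j(q-1)^j\le\theta^{r+1}\sum_{j>r}\alpha_jw^j\le\theta^{r+1}\sum_{j\le r}\beta_jw^j\le\theta\sum_{j\le r}\beta_j(q-1)^j.
\]
That is, $|F\setminus K|\le\theta|K\setminus F|$. Hence $|K\setminus F|\le n\,\delta(F)$, and the lemma follows.
\end{proof}

The shrinking step uses the exchanges of the generating set method \cite{AK97,Fil}. What we need in addition is to compare the number of words moved with the number gained.

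Let $\cA\subseteq2^{[M]}$ be $t$-intersecting, where $M>t$. We \emph{normalize} $\cA$ by passing to the up-set it generates and then applying the shifts $\sigma_{iM}$, $i<M$, until none has any effect. On lifts, these are moves of types (c) and (b). For a normalized $\cA$, define two families on $[M-1]$ by
\[
\cB:=\{P\subseteq[M-1]:P\in\cA\},\qquad\cP:=\{P\subseteq[M-1]:P\notin\cA,\ P\cup\{M\}\in\cA\}.
\]
Put $h=(M+t-2)/2$. Split $\cP$ into $\cP_<$, $\cP_=$ and $\cP_>$ by comparing $|P|$ with $h$, and let $\cP_i=\{P\in\cP_=:i\notin P\}$ for $i\in[M-1]$.

\begin{claim}\label{cl:exchange}
For every $i\in[M-1]$, the families $\cB\cup\cP_<\cup\cP_i$ and $\cB\cup\cP_>\cup\cP_i$ are $t$-intersecting.
\end{claim}

\begin{poc}
A member of $\cB$ meets every member of $\cB\cup\cP$ in at least $t$ elements. Suppose that $P,P'\in\cP$, possibly equal, have $|P\cap P'|<t$. Then $|P\cap P'|=t-1$. If some $j\in[M-1]$ lay outside $P\cup P'$, then $P\cup\{j\}$ would belong to $\cA$ by shiftedness, and it would meet $P'\cup\{M\}$ in only $t-1$ elements. So $P\cup P'=[M-1]$ and $|P|+|P'|=2h$. Neither family contains such a pair.
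\end{poc}

For a family $\cR$ on $[M-1]$, put $\omega(\cR)=|L(\cR)|/q$. If $\cR\subseteq\cP$, then
\begin{equation}\label{eq:move}
|L(\cB\cup\cR)|-|L(\cA)|=q\,\omega(\cR)-\omega(\cP),\qquad|L(\cB\cup\cR)\bigtriangleup L(\cA)|\le q\,\omega(\cP).
\end{equation}
If $M-t$ is odd, then $\cP_=$ is empty. If $M=t+2k$, every member of $\cP_=$ misses exactly $k$ elements of $[M-1]$, so $\omega(\cP_i)$ has average $k\,\omega(\cP_=)/(M-1)$. Taking the heavier of $\cP_<,\cP_>$ and the best $i$, we find a family $\cA'$ from Claim~\ref{cl:exchange} with
\begin{equation}\label{eq:gain}
\delta(L(\cA))\ge|L(\cA')|-|L(\cA)|\ge\frac{q-2}2\,\omega(\cP_<\cup\cP_>)+\frac{(q-2)k-(t-1)}{M-1}\,\omega(\cP_=),
\end{equation}
where the last term is absent for odd $M-t$.

\begin{lemma}\label{lem:shrink}
Let $q\ge3$ and $M>t$. Suppose that $M-t$ is odd, or that $M=t+2k$ with $(q-2)k>t-1$. Then the lift of any $t$-intersecting family on $[M]$ can be turned into the lift of a $t$-intersecting family on $[M-1]$ by moves of types \textup{(b)} and \textup{(c)}.
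\end{lemma}

\begin{proof}
Normalize the family. The right side of \eqref{eq:gain} is then at least $\omega(\cP)/n$. By \eqref{eq:move}, passing to $L(\cA')$ changes at most $qn\,\delta(L(\cA))$ words, so it is a move of type (c).
\end{proof}

\subsection{Completing the proof}

Recall that $F=L(\cA)$ with $\cA\subseteq2^{[n]}$ and $\delta(F)\le n^22^d$, and that we must show that $F$ is tame. By Lemma~\ref{lem:undo} we may apply moves freely. We keep the names $F$ and $\cA$ after doing so.

\smallskip\noindent\textbf{Case 1.} $q=2$.

If $d$ is even, then $n=t+2\rho$ and Lemma~\ref{lem:base} applies. If $d$ is odd, normalize $\cA$ with $M=n=t+2\rho+1$. Put $F_<=L(\cB\cup\cP_<)$ and $F_>=L(\cB\cup\cP_>)$. Since $\cP_=$ is empty, \eqref{eq:move} gives $\delta(F_<)+\delta(F_>)=2\delta(F)$, and $F_<\cap F_>\subseteq F\subseteq F_<\cup F_>$. Applying Lemma~\ref{lem:base} to $F_<$ and $F_>$, we see that $F$ differs from $K([n-1],0)$ in at most $4n\,\delta(F)\le T$ words.

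\smallskip\noindent\textbf{Case 2.} $q\ge3$ and there is no tie.

If $\rho<k\le d/2$, then $(q-2)k>t-1$ by the definition of $\rho$. So Lemma~\ref{lem:shrink} applies to every $M$ with $t+2\rho<M\le n$, and brings $\cA$ to the ground set $[t+2\rho]$. Lemma~\ref{lem:base} with $r=\rho$ now shows that $F$ is tame.

\smallskip\noindent\textbf{Case 3.} $q\ge3$, $\rho\ge1$ and $(q-2)\rho=t-1$.

As in Case 2, we may assume that $\cA$ is a family on $[M]$ with $M=t+2\rho$, and we normalize it. The last term of \eqref{eq:gain} now vanishes, so $\omega(\cP_<\cup\cP_>)\le2\delta(F)$. For $i\in[M-1]$ put $F_i=L(\cB\cup\cP_i)$. By \eqref{eq:move}, the average of $|F_i|$ is $|F|-\omega(\cP_<\cup\cP_>)\ge m-3\delta(F)$. Since no $|F_i|$ exceeds $m$, we get $\delta(F_i)\le3n^32^d$ for every $i$.

The family $\cB\cup\cP_i$ lives on $[M-1]$, and $M-1-t$ is odd. Lemma~\ref{lem:shrink}, Lemma~\ref{lem:base} with $r=\rho-1$, and Lemma~\ref{lem:undo} together show that $F_i$ is tame. By \eqref{eq:boot} there is an optimal cylinder $K_i$ with
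\begin{equation}\label{eq:Ki}
|F_i\bigtriangleup K_i|\le9n^42^d.
\end{equation}
Membership in $F_i$ depends only on the first $M-1$ coordinates, and does not distinguish between the $q-1\ge2$ non-zero symbols. By $(*)$, the cylinder $K_i$ has center $0$ and its base lies in $[M-1]$. So its radius is $\rho-1$, and its base is $[M-1]\setminus\{j(i)\}$ for some index $j(i)$.

\begin{claim}\label{cl:tie}
Either $j(i)$ is the same for all $i$, or $j(i)=i$ for all $i$.
\end{claim}

\begin{poc}
Otherwise there are $i$ and $i'$ with $j(i)\ne i$ and $j(i')\ne j(i)$. Consider the words $x$ that have weight exactly $\rho-1$ on the base of $K_i$ and satisfy $x_i=x_{j(i')}=0$ and $x_{j(i)}\ne0$. They lie in $K_i\setminus K_{i'}$. With $r,N,f$ the parameters of $K_i$, their number is at least
\[
\binom{N-2}r(q-1)^{r+1}q^{f-1}\ge\frac m{6n}>18n^42^d,
\]
by \eqref{eq:boundary} and $t\ge2$. By \eqref{eq:Ki}, one of them lies in $F_i\setminus F_{i'}$. But $F_i\setminus F_{i'}\subseteq L(\cP_i)$, and every word of $L(\cP_i)$ has $x_i\ne0$.
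\end{poc}

Since $1\le h<M-1$, the families $\cP_i$ have empty intersection and union $\cP_=$. Hence $F$ coincides with $\bigcap_iF_i$ on the words with $x_M\ne0$. On the words with $x_M=0$ it coincides with $\bigcup_iF_i$, apart from $\omega(\cP_<\cup\cP_>)\le2\delta(F)$ words. By \eqref{eq:Ki}, the set
\[
K^*:=\Bigl\{x\in\bigcap_iK_i:x_M\ne0\Bigr\}\cup\Bigl\{x\in\bigcup_iK_i:x_M=0\Bigr\}
\]
satisfies $|F\bigtriangleup K^*|\le10n^52^d\le T$. In the first alternative of Claim~\ref{cl:tie} we have $K^*=K_1$. In the second, $\bigcap_iK_i$ and $\bigcup_iK_i$ consist of the words whose weight on $[M-1]$ is at most $\rho-1$ and at most $\rho$, respectively, so $K^*=K([M],0)$. In both cases $K^*$ is an optimal cylinder and $F$ is tame.

This proves Theorem~\ref{thm:stab}, and with it Theorem~\ref{thm:count}. \qed

\section{Concluding remarks}\label{sec:remark}

Together with the exact values in \cite{HR}, Theorem~\ref{thm:count} gives the asymptotics of $a_q(n,d)$ for every fixed $q$ and every $d$, except when $q=2$ and $n-50\log_2n<d\le n-2$.

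At the top of this window the answer changes. Let $q=2$ and $t=2$, and let $K=K(S,0)$ be optimal, so that $|S|=2r+2\ge n-1$. A word of weight $r+1$ on $S$ conflicts with only $r+1$ words of $K$. Hence at least $\binom{2r+2}{r+1}2^{m-r-1}$ anticodes have exactly one word outside $K$. The bound \eqref{eq:overlap} is still valid, and shows that only $2^{m-m/(4n)+O(n)}$ of these arise in the same way from another cylinder. As $m\ge2^{n-2}$, we obtain
\[
a_2(n,n-2)\ge2^{n/2-O(\log n)}\cdot\kappa2^m.
\]
So almost no binary anticode of diameter at most $n-2$ lies in an optimal cylinder. For $t=3$, in contrast, a word outside $K$ conflicts with $\Omega(n^2)$ words of $K$ by the argument of Claim~\ref{cl:single}, and single outside words contribute a negligible amount.

\begin{question}
Does Theorem~\ref{thm:count} hold for $q=2$ and all $2\le d\le n-3$? What is the asymptotic value of $a_2(n,n-2)$?
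\end{question}

Our argument cannot reach bounded $t$ in the binary case, because the bound from Theorem~\ref{thm:helly} then exceeds the number of all subsets of the cube.

Theorem~\ref{thm:stab} covers only the anticodes needed for the enumeration, and it would be of interest to remove its hypothesis on $|F|$.

\begin{question}
For fixed $q\ge3$, is there a constant $C$ such that every $d$-anticode $F\subseteq Q^n$ with $2\le d\le n-1$ satisfies $|F\bigtriangleup K|\le n^C(m-|F|)$ for some optimal cylinder $K$?
\end{question}

\end{document}
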